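\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{define}{\par\medskip\noindent{\bf Definition:} }{\par\medskip}
\newenvironment{note}{\par\medskip\noindent{\em Note:} }{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\blacksquare$\par\medskip}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Cancellation, regularity, and initial ideals of Veronese subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be a homogeneous ideal in a polynomial ring $S$ over an infinite
field. Eisenbud, Reeves and Totaro proved that the $d^{th}$ Veronese subring
of $S/I$ is defined by a Gr\"obner basis of degree at most
$\max(2,\lceil \reg(I)/d\rceil)$. We give a short proof, valid for all $d$ and
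in every characteristic. If a relation has larger degree, then either a
quadratic binomial reduces its initial monomial, or the smallest variable of
that monomial can be cancelled. No initial ideal of $I$ is formed, and we need
neither stable ideals nor a Gr\"obner basis for the Veronese variety. The only
background is the Koszul complex and the elementary theory of associated
primes.
\end{abstract}

Notation: We fix an infinite field $k$ and a homogeneous ideal $I$ of the
standard graded ring $S=k[x_1,\ldots,x_r]$, and put $A=S/I$. For $d\geq 1$, let
$T_d$ be the symmetric algebra of the vector space $S_d$, placed in degree
one, and let $\phi:T_d\rightarrow S$ be the natural map. The ideal
$V_d(I)=\phi^{-1}(I)$ defines the Veronese subring
$A_{(d)}=\bigoplus_{n\geq 0}A_{nd}$. Each choice of variables for $S$, that is,
each basis of $S_1$, gives variables $z_u$ for $T_d$, indexed by the monomials
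$u$ of degree $d$, with $\phi(z_u)=u$. Given a monomial order, $\ini(F)$ denotes
the largest monomial of a nonzero polynomial $F$, and the {\bf initial ideal}
$\ini(J)$ of an ideal $J$ is generated by the $\ini(F)$ with $0\neq F\in J$.

\begin{define}
For a homogeneous ideal $J$ of a polynomial ring, $\Delta(J)$ is the least
$t\geq 0$ such that $\ini(J)$ is generated in degrees $\leq t$ for some choice of
variables and monomial order. The {\bf regularity} of $I$ is
$$\reg(I)=\sup\{\,n-i \mid \Tor_i^S(k,I)_n\neq 0\,\}.$$
\end{define}

\section{Introduction and earlier results}

The equations of $A_{(d)}$ become simpler as $d$ grows. Backelin \cite{Ba86}
showed that $A_{(d)}$ is Koszul for large $d$. An algebra with a quadratic
Gr\"obner basis is Koszul, and Eisenbud, Reeves and Totaro accounted for
Backelin's result by the following theorem, which is our subject.

\begin{thm}\label{main}
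{\rm (\cite[Theorem 2]{ERT})} For every $d\geq 1$,
$$\Delta(V_d(I))\leq\max(2,\lceil \reg(I)/d\rceil).$$
Thus $V_d(I)$ has a Gr\"obner basis of degree at most $2$, in suitable
variables, as soon as $d\geq \reg(I)/2$.
\end{thm}

The original proof studies the generic initial ideal of $I$ and then
transports it to $T_d$. The first half uses the theorem that this ideal is
Borel-fixed, together with the regularity criterion of Bayer and Stillman
\cite{BaSt}, to show that it is stable in degrees $\geq\reg(I)$. The second half
finds $\ini(\ker\phi)$ by a dimension count, expresses $\ini(V_d(I))$ through
$\ini(I)$ by another, and then uses stability to bound the generators.

Seiler's theory of Pommaret bases \cite[Section 9]{Sei} can replace the first
half, but leaves the second in place. The other treatments we know prove
different statements. Conca, De Negri and Rossi \cite{CDR} give proofs of the
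case $I=0$ and of Backelin's theorem. Shibuta \cite{Sh09,Sh10} works over any
field without changing variables, again by way of $\ini(I)$ and
$\ini(\ker\phi)$, and obtains other bounds in terms of the generators of
$\ini(I)$.

Our proof works directly with one relation $F\in V_d(I)$. It rests on a
cancellation law, Lemma \ref{cancel}: in suitable variables, a form of degree
at least $\reg(I)$ that multiplies a monomial $u$ into the ideal generated by
$I$ and the smaller monomials of the same degree must lie in
$I+(x_{j+1},\ldots,x_r)$, where $x_j$ is the first variable of $u$. With this
law we can pass from $F$ to a relation whose initial monomial properly divides
$\ini(F)$.

Several of the ideas are old. Lemma \ref{serre} is standard. It goes back to
Serre \cite{Se64} (see \cite[Section 3]{HSS} for the history) and underlies one
direction of the criterion in \cite{BaSt}; we include its proof. Dividing a
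relation by the smallest variable of its reverse lexicographic initial
monomial is the method of \cite{BaSt}. It is also the way quadratic Gr\"obner
bases arise from the Gr\"obner flags of Conca, Rossi and Valla \cite{CRV} and in
the work of Blum \cite{Bl}, and these are the closest antecedents of our
argument. The exchange of two variables in Case 1 below is taken from
\cite[Proposition 6]{ERT}. What we add is the cancellation law for $S/I$ and
its use to run this method in $T_d$ itself.

Section \ref{proof} contains the whole proof, and Section \ref{comments} some
comments on it.

\section{Cancellation in Veronese subrings}\label{proof}

\begin{define}
Suppose the variables of a polynomial ring are totally ordered. The
{\bf reverse lexicographic order} compares monomials first by degree. Of two
distinct monomials of equal degree, the smaller is the one with the higher
exponent at the smallest variable where their exponents differ.
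\end{define}

We use this order on $S$, with $x_1>\cdots>x_r$. We also use it on $T_d$, with
$z_u>z_v$ when $u>v$. In either ring, monomials $M$ and $N$ of equal degree
satisfy:
\begin{equation}\label{rev}
\text{if some variable of $N$ is smaller than all variables of $M$, then $N<M$.}
\end{equation}

We first choose one variable.

\begin{lem}\label{serre}
Suppose $r\geq1$, $e\geq 1$ and $\reg(I)\leq e$. There is a nonzero linear form $x$
that is a nonzerodivisor on $A_{\geq e}$. For any such $x$, the image $\bar I$ of
$I$ in the polynomial ring $\bar S=S/(x)$ has $\reg(\bar I)\leq e$.
\end{lem}

\begin{pf}
Let $K$ be the Koszul complex over $A$, with exterior generators
$\epsilon_1,\ldots,\epsilon_r$ of degree one and $\partial\epsilon_i=x_i$. For
$n>0$ we have $H_i(K)_n=\Tor^S_i(k,A)_n\cong\Tor^S_{i-1}(k,I)_n$. So, in any
variables, $\reg(I)\leq e$ means that {\em every cycle of $K$ with coefficients
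in $A_{\geq e}$ is a boundary.}

If $a\in A_{\geq e}$ is killed by all the $x_i$, then
$a\,\epsilon_1\wedge\cdots\wedge\epsilon_r$ is such a cycle. It has top exterior
degree, so $a=0$. Hence none of the finitely many associated primes of the
$S$-module $A_{\geq e}$ contains $S_1$. As $k$ is infinite, some nonzero
$x\in S_1$ avoids them all, and is therefore a nonzerodivisor on $A_{\geq e}$.

Take $x_r=x$. Setting $x$ and $\epsilon_r$ to zero maps $K$ onto the Koszul
complex $\bar K$ of $\bar S/\bar I$. Given a cycle of $\bar K$ with coefficients
of degree $\geq e$, lift it to $c\in K$ and write $\partial c=xb$, where $c$ and
$b$ have coefficients in $A_{\geq e}$ and do not involve $\epsilon_r$. From
$x\,\partial b=0$ we get $\partial b=0$. Thus $c-\epsilon_r\wedge b$ is a cycle
of $K$, and hence a boundary. Its image in $\bar K$ is the given cycle, which is
therefore a boundary too.
\end{pf}

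For a monomial $u$ of $S$, let $L(u)$ be the ideal generated by the monomials
$v<u$ of the same degree as $u$. In particular $L(1)=0$.

\begin{lem}\label{cancel}
Suppose $e\geq 1$ and $\reg(I)\leq e$. The variables of $S$ can be chosen so
that, for $1\leq j\leq r$, every monomial $u$ in $x_j,\ldots,x_r$ and every form
$g\in S$ of degree $\geq e$ satisfy
$$ug\in I+L(u)\quad\Longrightarrow\quad g\in I+(x_{j+1},\ldots,x_r).$$
\end{lem}

\begin{pf}
We use induction on $r$, the case $r=0$ being empty. Let $x_r$ be the form $x$
of Lemma \ref{serre}, and let $x_1,\ldots,x_{r-1}$ lift the variables that the
induction provides for $\bar I\subset\bar S$.

Write $u=x_r^aw$ with $w$ not divisible by $x_r$. Every smaller monomial of the
same degree as $u$ is also divisible by $x_r^a$, so $L(u)=x_r^aL(w)$. The
hypothesis therefore gives $x_r^a(wg-h)\in I$ for a form $h\in L(w)$ of the
same degree as $wg$. This degree is at least $e$, so $wg-h\in I$.

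If $j=r$, then $w=1$ and $h=0$, so $g\in I$. If $j<r$, reduce modulo $x_r$ to get
$\bar w\bar g\in\bar I+L(\bar w)$. By induction
$\bar g\in\bar I+(\bar x_{j+1},\ldots,\bar x_{r-1})$, which is the desired
conclusion.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Choose variables by Lemma \ref{cancel}, with $e=\max(1,\reg(I))$. Let
$F\in V_d(I)$ be a nonzero form of degree $n>\max(2,\lceil\reg(I)/d\rceil)$, so
that $n>2$ and $(n-1)d\geq e$. It suffices to find an element of $V_d(I)$ whose
initial monomial properly divides $\ini(F)$.

Write $\ini(F)=Mz_u$, where $z_u$ is the smallest variable of $\ini(F)$. Let $j$
be the least index for which $x_j$ divides $u$.

\smallskip
{\em Case 1: $M$ has a variable $z_v$ with $v$ divisible by some $x_l$, $l>j$.}
Put $u'=ux_l/x_j$ and $v'=vx_j/x_l$. Then
$$z_uz_v-z_{u'}z_{v'}\in\ker\phi\subset V_d(I).$$
Since $u'<u\leq v$, the initial monomial of this binomial is $z_uz_v$, by
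(\ref{rev}). It divides $\ini(F)$ properly because $n>2$.

\smallskip
{\em Case 2: $\phi(M)$ involves only $x_1,\ldots,x_j$.}
Write $F=z_uG+H$, with no term of $H$ divisible by $z_u$. Then $\ini(G)=M$. Each
monomial of $H$ contains a variable smaller than $z_u$, since otherwise it would
exceed $Mz_u$ by (\ref{rev}). Hence $\phi(H)\in L(u)$, and
$$u\,\phi(G)=\phi(F)-\phi(H)\in I+L(u).$$
As $\phi(G)\in S_{(n-1)d}$ and $(n-1)d\geq e$, Lemma \ref{cancel} gives
$p\in(x_{j+1},\ldots,x_r)_{(n-1)d}$ with $\phi(G)-p\in I$.

Split each monomial of $p$, in any way, into $n-1$ factors of degree $d$. This
yields $P\in (T_d)_{n-1}$ with $\phi(P)=p$, so that $G-P\in V_d(I)$. Each
monomial of $P$ has a variable $z_v$ with $v\in(x_{j+1},\ldots,x_r)$. By
(\ref{rev}) in $S$, such a $z_v$ is smaller than all variables of $M$. By
(\ref{rev}) in $T_d$, every monomial of $P$ is then smaller than $M$. Therefore
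$\ini(G-P)=M$, a proper divisor of $\ini(F)$.
\end{pf}

\section{Comments on the proof}\label{comments}

One choice of variables for $S$ serves for all $d$. The order on $T_d$ is the
plain reverse lexicographic order, whereas \cite{ERT} first compares images in
$S$ and uses the reverse lexicographic order to break ties. The assumption
that $k$ is infinite enters only in the choice of $x$ in Lemma \ref{serre}. The
term $\lceil\reg(I)/d\rceil$ cannot be lowered: the ideal $I=(x^m)\subset k[x]$
has regularity $m$, and $V_d(I)=(z^{\lceil m/d\rceil})\subset k[z]$.

Of the steps in the original proof, two have counterparts here. Lemma
\ref{serre} corresponds to one implication of the criterion quoted without
proof as \cite[Theorem 9]{ERT}, and Case 1 is the exchange used in proving
\cite[Proposition 6]{ERT}. We have no need of the existence and
Borel-fixedness of generic initial ideals, the comparison of $\reg(I)$ with
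$\reg(\ini(I))$, or the stability criterion \cite[Proposition 10]{ERT}. We also
do without the unique factorization into standard products, the two dimension
counts, and the lifting of stable ideals
\cite[Proposition 6, Lemma 7, Theorem 8]{ERT}. Lemma \ref{cancel} and Case 2 take
the place of all of these.

\begin{note}
For $I=0$ any variables will do, and Lemma \ref{cancel} comes down to the
familiar fact that the powers of $(x_1,\ldots,x_r)$ have linear quotients; see
\cite{HT}. The existence of a quadratic Gr\"obner basis for $\ker\phi$, which
is the starting point of the earlier arguments, is thus a special case of the
proof above.
\end{note}

\end{document}
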